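\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lp}{L_2(\R^d)}
\newcommand{\WS}{\mathrm{WS}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{Decay of Wavelets with Nonexpansive Dilation Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

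\begin{abstract}
Orthonormal wavelets exist for many dilation matrices that are not expansive, including every integer matrix $M$ with $|\det M|\ge 2$. We settle the question whether such wavelets can be well localized. They cannot: an integer matrix admits a wavelet frame with compactly supported or rapidly decreasing generators only if it is expansive, and a real matrix admits a wavelet frame with Schwartz generators if and only if it or its inverse is expansive. We then study how much decay remains possible, as measured by the moments $\int |x|^p|\psi(x)|^2dx$. Let $M$ be a nonexpansive integer matrix with spectral radius $\rho$ and put $\theta=\log|\det M|/\log\rho$. For a single orthonormal wavelet and $|\det M|\ge3$, the critical order $p$ is exactly $\min(1,\theta)$. An orthonormal basis with finitely many generators can exceed this order if and only if $\rho<|\det M|$ and the characteristic polynomial of $M$ has no factor with constant term $\pm1$. In that case we construct a multiresolution analysis whose wavelets have finite moments of all orders below $\theta$. In particular, there are orthonormal wavelets of finite variance whose dilation matrix contracts some directions.
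\end{abstract}

\maketitle

\section{Introduction and Motivations}

Let $M$ be an invertible real $d\times d$ matrix with $d\ge2$, and let $\Psi$ be a finite subset of $\Lp$. We write
\begin{equation}\label{ws}
\psi_{j,k}:=|\det M|^{j/2}\psi(M^j\cdot-k),\qquad
\WS(\Psi):=\{\psi_{j,k}\;:\;j\in\Z,\ k\in\Z^d,\ \psi\in\Psi\}.
\end{equation}
Any other translation lattice can be reduced to $\Z^d$ by conjugating $M$. The system $\WS(\Psi)$ is an \emph{$M$-wavelet frame} if there are constants $C_1,C_2>0$ such that
\begin{equation}\label{frame}
C_1\|f\|_2^2\le\sum_{\psi\in\Psi}\sum_{j\in\Z}\sum_{k\in\Z^d}|\la f,\psi_{j,k}\ra|^2\le C_2\|f\|_2^2,\qquad f\in\Lp.
\end{equation}
A matrix is \emph{expansive} if its eigenvalues lie outside the closed unit disc. Since $M$ and $M^{-1}$ generate the same system, we call $M$ \emph{nonexpansive} when neither of them is expansive. Localization is measured by the moments
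\[
\mu_p(\Psi):=\sum_{\psi\in\Psi}\int_{\R^d}|x|^p|\psi(x)|^2dx,\qquad p>0.
\]
With $\hat f(\xi):=\int f(x)e^{-2\pi i x\cdot\xi}dx$, the condition $\mu_p(\Psi)<\infty$ says that every $\hat\psi$ belongs to the Sobolev space $H^{p/2}(\R^d)$.

Expansiveness is not needed for wavelets to exist. The first nonexpansive example is due to Bownik and Speegle \cite{BS1}. The existence problem was then studied by Speegle \cite{Sp}, Ionascu and Wang \cite{IW}, and Bownik and Lemvig \cite{BL}. Bownik and Speegle \cite{BS2} characterized the matrices that admit a wavelet whose Fourier transform is a characteristic function, and showed that all integer matrices with $|\det M|\ge2$ do so. For recent work on general dilations, see \cite{EV,VV}.

Wavelets obtained from characteristic functions decay slowly. By contrast, Han \cite[Theorem~2]{Han} constructed a tight wavelet frame with one Schwartz generator for every real expansive matrix. Bownik and Rzeszotnik \cite[Problem~3.4]{BR} ask which expansive matrices admit well-localized orthonormal wavelets. We consider the other half of this question: \emph{can a nonexpansive matrix have well-localized wavelets, and if not, how fast can its wavelets decay?} For continuous one-parameter dilation groups, a related integrability condition is known to force expansiveness \cite{GKT}. For the discrete systems in \eqref{ws}, the question has, to our knowledge, remained open.

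Our first result answers the qualitative part of the question, for arbitrary frames.

\begin{theorem}\label{thm:real}
Let $M$ be a real nonexpansive matrix, and suppose that $\mu_p(\Psi)<\infty$ for some $p>d-1$. Then $\WS(\Psi)$ is not a frame in $\Lp$, provided that at least one of the following holds:
\begin{enumerate}
\item[{\rm(a)}] $M$ is an integer matrix;
\item[{\rm(b)}] $M$ has eigenvalues both inside and outside the unit circle;
\item[{\rm(c)}] $M$ has no nontrivial Jordan block with an eigenvalue of modulus one;
\item[{\rm(d)}] the first partial derivatives of all $\psi\in\Psi$ belong to $\Lp$ and also have finite moments of order $p$.
\end{enumerate}
\end{theorem}

The bound $d-1$ cannot be lowered; see the end of Section~2. The moment condition holds if the generators are compactly supported, or if $|\psi(x)|\le C(1+|x|)^{-\beta}$ with $\beta>d-\frac12$. Case (d) and \cite[Theorem~2]{Han} give the following characterization.

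\begin{cor}
An invertible real matrix $M$ admits a wavelet frame with finitely many Schwartz generators if and only if $M$ or $M^{-1}$ is expansive.
\end{cor}

For integer matrices we can be much more precise. Put $b:=|\det M|$ and let $\rho$ be the spectral radius of $M$. Let $m$ be the number of eigenvalues of modulus $\rho$, counted with algebraic multiplicity. For $b>1$, define
\[
\theta:=\frac{\log b}{\log\rho}.
\]
We say that an integer matrix has a \emph{unimodular factor} if its characteristic polynomial has a nonconstant monic factor in $\Z[x]$ with constant term $\pm1$.

\begin{theorem}\label{thm:int}
Let $M$ be a nonexpansive integer matrix with $b\ge2$.
\begin{enumerate}
\item[{\rm(i)}] For every $L\in\N$, there is an orthonormal basis $\WS(\Psi)$ of $\Lp$ with $\#\Psi=L$ and $\mu_p(\Psi)<\infty$ for all $p<\min(1,\theta)$.
\item[{\rm(ii)}] If $\WS(\Psi)$ is an orthonormal basis and $\mu_p(\Psi)<\infty$ for some $p>\min(1,\theta)$, then $\theta>1$, $M$ has no unimodular factor, and $b-1$ divides $\#\Psi$.
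\item[{\rm(iii)}] If $M$ has no unimodular factor, then there is an orthonormal basis $\WS(\Psi)$, derived from a multiresolution analysis, with $\#\Psi=b-1$ and $\mu_p(\Psi)<\infty$ for all $p<\theta$.
\item[{\rm(iv)}] If $\theta\le m$, then no $M$-wavelet frame has $\mu_p(\Psi)<\infty$ for any $p>\theta$.
\end{enumerate}
\end{theorem}

Thus the critical order for a single orthonormal wavelet is $\min(1,\theta)$ whenever $b\ge3$. Let $p(M)$ be the supremum of the orders of finite moments over all finitely generated orthonormal $M$-wavelet bases. Theorem~\ref{thm:int} gives
\[
p(M)=\begin{cases}\min(1,\theta),&\text{if $M$ has a unimodular factor,}\\
\theta,&\text{if $M$ has no unimodular factor and $\theta\le m$.}\end{cases}
\]
In the plane we always have $\theta\le1$, and so $p(M)=\theta$. For example, $M=\left[\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\right]$ has $p(M)=\theta_0:=\log2/\log(2+\sqrt2)=0.564\ldots$. The companion matrix of the irreducible polynomial $x^{2n}-4x^n+2$ has $b=2$, $m=n$ and $p(M)=n\theta_0$. For $n=4$ it admits a single orthonormal wavelet of finite variance, although half of its eigenvalues lie inside the unit circle.

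We do not determine $p(M)$ when $M$ has no unimodular factor and $\theta>m$; there our results give $\theta\le p(M)\le d-1$. We also do not decide in general whether the critical order is attained, or whether Theorem~\ref{thm:real} holds when all of (a)--(d) fail.

The paper is organized as follows. Section~2 contains the obstructions that apply to all frames, namely Theorem~\ref{thm:real} and item (iv) of Theorem~\ref{thm:int}. In Section~3 we derive a further obstruction from orthogonality. In Section~4 we construct the wavelets in items (i) and (iii) and complete the proof of Theorem~\ref{thm:int}.

\section{Wavelet Frames with Nonexpansive Dilation Matrices in $\Lp$}

This section bounds the decay of the generators of a frame. Throughout the paper we use the notation
\[
B:=M^T,\qquad N:=B^{-1},\qquad g:=(\hat\psi)_{\psi\in\Psi},\qquad G:=|g|^2,\qquad I:=[0,1)^d.
\]
The letters $C$ and $c$ denote positive constants that may change from line to line. For a bounded set $E$, let $\nu(E):=\esssup_\xi\#\big((\xi+\Z^d)\cap E\big)$. The part of the sum in \eqref{frame} at scale $j$ is denoted by
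\[
S_j(f):=\sum_{\psi\in\Psi}\sum_{k\in\Z^d}|\la f,\psi_{j,k}\ra|^2.
\]

\begin{lemma}\label{lem:scale}
If $\hat f$ is bounded and vanishes outside a bounded set $K$, then
\begin{equation}\label{scale}
S_j(f)\le\nu(N^jK)\int_{\R^d}|\hat f(\xi)|^2G(N^j\xi)\,d\xi,
\end{equation}
with equality when $\nu(N^jK)=1$.
\end{lemma}

\begin{proof}
Parseval's identity for Fourier series gives
\begin{equation}\label{parseval}
S_j(f)=b^j\sum_{\psi\in\Psi}\int_I\Big|\sum_{k\in\Z^d}\hat f(B^j(\eta+k))\overline{\hat\psi(\eta+k)}\Big|^2d\eta.
\end{equation}
The inner sum has at most $\nu(N^jK)$ nonzero terms. Apply the Cauchy--Schwarz inequality and substitute $\xi=B^j(\eta+k)$.
\end{proof}

We call $M$ \emph{tame} if it is an integer matrix or if $\sup_{j\ge0}\|N^j\|<\infty$. For a tame matrix there are $r,C>0$ such that
\begin{equation}\label{tame}
\nu(N^jK)\le1\quad\text{and}\quad\nu(B^jK)\le Cb^j\qquad\text{whenever $j\ge0$ and $\diam K<r$.}
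\end{equation}
The first inequality holds because $|B^jk|$ is bounded below over $j\ge0$ and $k\in\Z^d\setminus\{0\}$; for an integer matrix we may take $r=1$. The second holds in the integer case because $B^jZ$, with $Z=\Z^d$, has index $b^j$ in $\Z^d$. In the other case it follows from $\nu(B^jK)\le|B^jK+I|=b^j|K+N^jI|$, after enlarging $K$ to a ball of radius $r$.

When $b>1$, we fix an eigenvalue $\lambda$ with $|\lambda|=\rho$ and a nonzero linear map $\ell:\R^d\to\C$ with $\ell\circ B=\lambda\ell$. Define
\[
X:=\{\xi\in\R^d\;:\;1\le|\ell(\xi)|<\rho\}.
\]
The sets $B^jX$, $j\in\Z$, partition $\R^d\setminus\ker\ell$. Let $\cD$ be the dense space of all $f$ such that $\hat f$ is bounded and has compact support $K$ disjoint from $\ker\ell$. The dilates $B^jK$ of such a set have bounded overlap. For tame $M$ and $f\in\cD$, Lemma~\ref{lem:scale} and \eqref{tame} therefore give
\begin{equation}\label{coarse}
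S_{-j}(f)\le C_K\|\hat f\|_\infty^2\int_{B^jK}G\quad(j\ge1),\qquad\text{and}\qquad\sum_{j\ge1}\int_{B^jK}G<\infty.
\end{equation}

The next lemma is a form of the Calder\'on condition. Compare \cite{BL,HLW}, and \cite{LWWW} for the assertion $b\ne1$. We include a proof of the version that we need.

\begin{lemma}\label{lem:cal}
If $M$ is tame and \eqref{frame} holds, then $b>1$ and
\begin{equation}\label{cal}
C_1\le\sum_{j\in\Z}G(B^j\xi)\le C_2,\qquad a.e.\ \xi\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
A tame matrix has $b\ge1$. Suppose that $b=1$. Then $M^{-1}$ is also tame, so $\nu(N^jK)\le1$ for all $j\in\Z$ and all sets $K$ of small diameter. Taking $\hat f=\chi_K$ in \eqref{frame}, we obtain \eqref{cal} from Lemma~\ref{lem:scale}. For $t>0$, it follows that
\[
C_1\|G\|_1\le\int G(\xi)\sum_{j\in\Z}G(tB^j\xi)\,d\xi=\int G(t\xi)\sum_{j\in\Z}G(N^j\xi)\,d\xi\le C_2t^{-d}\|G\|_1.
\]
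Letting $t\to\infty$ gives $G=0$, which is impossible. Hence $b>1$.

Testing the upper frame bound on the same functions gives $\sum_{j\ge0}G(N^j\xi)\le C_2$ a.e. Replacing $\xi$ by $B^J\xi$ and letting $J\to\infty$ proves the upper bound in \eqref{cal}. For the lower bound, let $K\subseteq X$ be bounded and measurable. Split $B^JK$ into finitely many sets of diameter less than $r$, apply the lower frame bound to their characteristic functions, and add the results. By \eqref{scale} and \eqref{tame},
\begin{align*}
C_1b^J|K|&\le\sum_{j\ge0}\int_{B^JK}G(N^j\xi)\,d\xi+C\sum_{j\ge1}\int_{B^{J+j}K}G\\
&\le b^J\int_K\sum_{j\in\Z}G(B^j\xi)\,d\xi+C\|G\|_1.
\end{align*}
Divide by $b^J$ and let $J\to\infty$. This proves the lower bound on $X$, and hence on $\R^d$.
\end{proof}

We now show that \eqref{cal} limits the smoothness of $g$.

\begin{prop}\label{prop:trace}
Let $\R^d=E_0\oplus E_1$ be a decomposition into nonzero $B$-invariant subspaces such that $|\det B|_{E_0}|=1$ and $B|_{E_1}$ is expansive. If \eqref{cal} holds, then $\mu_p(\Psi)=\infty$ for every $p>\dim E_1$.
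\end{prop}

\begin{proof}
Suppose that $g\in H^{p/2}$, and write $\xi=(u,y)\in E_0\oplus E_1$. Since $p/2>\frac12\dim E_1$, the Sobolev embedding in the variable $y$ shows that $y\mapsto g(\cdot,y)$ has a H\"older continuous representative with values in $L_2(E_0)$. We also have
\[
\int_{E_1}\sum_{j\ge1}\|g(\cdot,B^jy)\|_{L_2(E_0)}^2dy\le C\sum_{j\ge1}b^{-j}\|G\|_1<\infty.
\]
We can therefore fix $y$ such that the sum on the left is finite and \eqref{cal} holds at $(u,y)$ for a.e.\ $u$. Define
\begin{align*}
H(u)&:=\sum_{j\ge0}|g(N^ju,N^jy)-g(N^ju,0)|^2+\sum_{j\ge1}|g(B^ju,B^jy)|^2,\\
T(u)&:=\sum_{j\ge0}|g(N^ju,0)|^2.
\end{align*}
The matrix $B$ preserves the measure on $E_0$, and $N^jy\to0$ geometrically. Hence $H\in L_1(E_0)$. By \eqref{cal},
\[
T\le2C_2+2H\qquad\text{and}\qquad C_1\le2H+2T\qquad\text{a.e.\ on }E_0.
\]
The first inequality shows that the series $T(u)$ converges, so its tails $T(N^Ju)$ tend to zero as $J\to\infty$. The second then gives $\liminf_{J}H(N^Ju)\ge C_1/2$ for a.e.\ $u$. But by Fatou's lemma this lower limit has integral at most $\|H\|_1$, while $E_0$ has infinite measure. This is a contradiction.
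\end{proof}

\begin{prop}\label{prop:theta}
Let $M$ be nonexpansive with $b>1$ and $\theta\le m$. If \eqref{cal} holds, then $\mu_p(\Psi)=\infty$ for every $p>\theta$.
\end{prop}

\begin{proof}
Let $\Pi$ be the spectral projection of $B$ for the eigenvalues of modulus $\rho$. Its range $E_1$ has dimension $m$, and its kernel $E_0$ is nonzero because $M$ is nonexpansive. If $\theta=m$, then $|\det B|_{E_0}|=b\rho^{-m}=1$ and Proposition~\ref{prop:trace} applies.

Let $\theta<m$ and suppose that $\mu_p(\Psi)<\infty$. Decreasing $p$, we may assume that $\theta<p<m$. The fractional Hardy inequality \cite{He} states that $\int_{\R^m}|h(y)|^2|y|^{-p}dy\le C\|h\|_{H^{p/2}}^2$ for $0<p<m$. Applying it on each translate of $E_1$, we get
\[
\int_{\R^d}G(\eta)|\Pi\eta|^{-p}d\eta<\infty.
\]
Put $Y:=\{\xi\in X:|\Pi\xi|\le R\}$, with $R$ so large that $Y$ has interior points. Since $\ell$ vanishes on $E_0$, we have $Y+E_0=Y$, and so $|Y|=\infty$. Since $\rho^p>b$, we have $|\Pi\eta|^p\le Cb^{-j}$ for $\eta\in N^jY$ and $j\ge0$. The sets $N^jY$ are disjoint, and therefore
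\[
\int_Y\sum_{j\in\Z}G(N^j\xi)\,d\xi=\sum_{j\in\Z}b^j\int_{N^jY}G\le\|G\|_1+C\int_{\R^d}G(\eta)|\Pi\eta|^{-p}d\eta<\infty.
\]
This contradicts the lower bound in \eqref{cal}.
\end{proof}

For a general real matrix, the factor $\nu(N^jK)$ in \eqref{scale} may be large and Lemma~\ref{lem:cal} is not available. The following estimate does not depend on the position of the lattice. Fix $\zeta\in C_c^\infty(\R^d)$ with $\zeta=1$ on $I$. For $g\in H^{p/2}$, define
\[
\varepsilon_k:=\|\zeta(\cdot-k)g\|_{H^{p/2}}^2,\qquad k\in\Z^d.
\]
Then $\sum_k\varepsilon_k\le C\|g\|_{H^{p/2}}^2$. This follows from the Leibniz rule for integer Sobolev orders, and by interpolation for the others.

\begin{lemma}\label{lem:local}
Let $M$ be nonexpansive and let $\mu_p(\Psi)<\infty$ with $p>d-1$. If $\hat f=\chi_K$ for a ball $K$ of radius one, then
\[
S_j(f)\le C\sum_{k\in\Gamma_j}\varepsilon_k,\qquad\Gamma_j:=\{k\in\Z^d\;:\;(I+k)\cap N^jK\ne\emptyset\},
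\]
where $C$ is independent of $j\in\Z$ and of $K$.
\end{lemma}

\begin{proof}
Let $r_1\ge\dots\ge r_d$ be the semiaxes of the ellipsoid $N^jK$, so that $\prod_ir_i=b^{-j}$. Since $M$ is nonexpansive, $N^j$ has spectral radius at least one for every $j\in\Z$. Hence $r_1\ge1$. Comparing volumes gives $\nu(N^jK)\le C\prod_i\max(r_i,1)$.

The orthogonal projection of $(I+k)\cap N^jK$ along the longest axis has $(d-1)$-dimensional measure at most $C\prod_{i\ge2}\min(r_i,1)=C\prod_{i\ge1}\min(r_i,1)$. Since $p/2>(d-1)/2$, the trace theorem bounds the integral of $|\zeta(\cdot-k)g|^2$ over a line by $C\varepsilon_k$. Consequently,
\[
\int_{(I+k)\cap N^jK}G\le C\varepsilon_k\prod_i\min(r_i,1).
\]
By \eqref{scale}, $S_j(f)\le\nu(N^jK)\,b^j\int_{N^jK}G$. The three products over $i$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Suppose that \eqref{frame} holds. Replacing $M$ by $M^{-1}$ if necessary, we may assume that $b\ge1$; an integer matrix already satisfies this.

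Assume first that (b) holds. Choose nonzero linear maps $\ell_\pm:\R^d\to\C$ with $\ell_\pm\circ B=\lambda_\pm\ell_\pm$ and $|\lambda_-|<1<|\lambda_+|$. Choose $v\in\R^d$ with $\ell_\pm(v)\ne0$, and let $K$ be the unit ball centered at $Rv$. For $j\ge0$ and $k\in\Gamma_j$,
\[
|\ell_-(k)|=|\lambda_-|^{-j}\big(R|\ell_-(v)|+O(1)\big),
\]
uniformly in $j$, $k$ and $R$. For large $R$, the sets $\Gamma_j$ with $j\ge0$ are therefore disjoint and lie in $\{|k|\ge cR\}$. Using $\ell_+$, we see that the same holds for $j<0$. Lemma~\ref{lem:local} now gives
\[
C_1|K|\le\sum_{j\in\Z}S_j(f)\le2C\sum_{|k|\ge cR}\varepsilon_k,
\]
which is false for large $R$.

Assume next that (b) fails. Since $b\ge1$ and $M$ is nonexpansive, no eigenvalue lies inside the unit circle and at least one lies on it. If (a) or (c) holds, then $M$ is tame. Lemma~\ref{lem:cal} gives $b>1$ and \eqref{cal}. Let $E_0$ and $E_1$ be the spectral subspaces of $B$ for the eigenvalues on and outside the unit circle. Since $\dim E_1\le d-1<p$, Proposition~\ref{prop:trace} gives a contradiction.

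In the remaining case, (d) holds and (c) fails. There are then linear maps $\ell_1,\ell_2:\R^d\to\C$ with $\ell_1\ne0$ and a number $|\lambda_0|=1$ such that
\[
\ell_1(N^j\xi)=\lambda_0^{-j}\ell_1(\xi),\qquad\ell_2(N^j\xi)=\lambda_0^{-j}\big(\ell_2(\xi)-j\ell_1(\xi)\big),\qquad j\in\Z.
\]
Let $K$ be centered at $Rv$ with $\ell_1(v)\ne0$. For large $R$, these identities give $\Gamma_j\subseteq\{|k|\ge cR(1+|j|)\}$. By (d), each $\xi_ig(\xi)$ belongs to $H^{p/2}$. Writing $k_i=\xi_i-(\xi_i-k_i)$, we deduce that $\sum_k|k|^2\varepsilon_k<\infty$. Lemma~\ref{lem:local} yields $C_1|K|\le CR^{-2}\sum_j(1+|j|)^{-2}$, which is again false for large $R$.
\end{proof}

We close this section by showing that the bound $d-1$ is optimal. Let $M=\mathrm{diag}(2,\dots,2,1)$ and write $\xi=(y,t)\in\R^{d-1}\times\R$. Choose smooth functions $u$ and $v$, supported in $\{\frac14\le|y|\le1\}$ and $[-\frac12,\frac12]$, such that $\sum_j|u(2^jy)|^2=1$ for $y\ne0$ and $\sum_n|v(t-\frac n2)|^2=1$. With distinct positive multiples $a_n$ of $3$, set
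\[
\hat\psi(y,t):=\sum_{n\in\Z}u(2^{a_n}y)\,v(t-\tfrac n2).
\]
The integer translates of the support of $\hat\psi$ are essentially disjoint, and $\sum_j|\hat\psi(B^j\xi)|^2=1$ a.e. By \eqref{parseval}, $\WS(\{\psi\})$ is a tight frame. The $n$-th term has $H^{p/2}$-norm $O(2^{a_n(p-d+1)/2})$, so $\mu_p(\{\psi\})<\infty$ for all $p<d-1$.

\section{Orthonormal Wavelet Bases with a Finite First Moment}

For $d\ge3$, the tight frame just constructed decays faster than any orthonormal basis with the same matrix can. This section explains why. From now on, $M$ is an integer matrix with $b\ge2$. We begin with an algebraic fact.

\begin{lemma}\label{lem:unit}
The group $\Lambda:=\bigcap_{j\ge0}B^j\Z^d$ is nonzero if and only if $M$ has a unimodular factor.
\end{lemma}

\begin{proof}
We have $B\Lambda=\Lambda$. If $\Lambda\ne\{0\}$, then $B$ acts on $\Lambda$ by an integer matrix of determinant $\pm1$, whose characteristic polynomial divides that of $M$. Conversely, let $q$ be a unimodular factor. The group $\Z^d\cap\ker q(B)$ is nonzero and $B$-invariant. On it, $N$ agrees with an integer polynomial in $B$, because $q(0)=\pm1$. Hence this group lies in $\Lambda$.
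\end{proof}

For a function $h$ on $\R^d$, we call $\cF h(\xi):=(h(\xi+k))_{k\in\Z^d}$ its \emph{fiber} at $\xi$. The map $f\mapsto\cF\hat f$ is unitary from $\Lp$ onto $L_2(I;l_2(\Z^d))$. Under this map, an orthogonal projection that commutes with integer shifts acts by an orthogonal projection on almost every fiber.

We shall use the dimension function
\[
D(\xi):=\sum_{j\ge1}\sum_{k\in\Z^d}G(B^j(\xi+k)).
\]
In the expansive case, it is classical that $D$ is integer-valued and that regularity of the wavelets forces it to be constant; see Auscher \cite{Au} and \cite{BRS}. For a related use of a first moment in shift-invariant spaces, see \cite{HNP}.

\begin{theorem}\label{thm:dim}
Let $M$ be an integer matrix with $\rho<b$. If $\WS(\Psi)$ is an orthonormal basis of $\Lp$ and $\mu_1(\Psi)<\infty$, then $b-1$ divides $\#\Psi$ and $M$ has no unimodular factor.
\end{theorem}

\begin{proof}
Let $V(\xi)$ be the matrix with columns
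\[
v_{j,\psi}(\xi):=\big(\hat\psi(B^j(\xi+k))\big)_{k\in\Z^d},\qquad j\ge1,\ \psi\in\Psi.
\]
Its squared Hilbert--Schmidt norm is $D(\xi)$, and
\begin{equation}\label{meanD}
\int_ID=\#\Psi\sum_{j\ge1}b^{-j}=\frac{\#\Psi}{b-1}.
\end{equation}

We first show that $P(\xi):=V(\xi)V(\xi)^*$ is an orthogonal projection for a.e.\ $\xi$. Let $\mathcal P$ be the projection onto the closed span of the $\psi_{j,k}$ with $j<0$. Its kernel is spanned by the $\psi_{j,k}$ with $j\ge0$, which are permuted by integer shifts. Hence $\mathcal P$ commutes with integer shifts, and for $f\in\cD$,
\[
\|\mathcal Pf\|_2^2=\sum_{j\ge1}S_{-j}\big(f(\cdot-k)\big),\qquad k\in\Z^d.
\]
By \eqref{coarse}, this series converges uniformly in $k$. Average it over representatives $k$ of $\Z^d/M^J\Z^d$. For $j\le J$, the average of the $j$-th term is
\[
b^{-j}\sum_{\psi\in\Psi}\sum_{k\in\Z^d}|\la f,\psi_{-j,0}(\cdot-k)\ra|^2=\sum_{\psi\in\Psi}\int_I|\la\cF\hat f(\xi),v_{j,\psi}(\xi)\ra|^2d\xi.
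\]
Letting $J\to\infty$, we obtain $\|\mathcal Pf\|_2^2=\int_I\la P(\xi)\cF\hat f(\xi),\cF\hat f(\xi)\ra d\xi$ for all $f\in\cD$. Thus $P(\xi)$ is the fiber of $\mathcal P$, and so it is a projection. In particular, $D=\tr P$ is integer-valued.

Two orthogonal projections of finite rank satisfy
\[
|\tr P-\tr P'|\le\tr P+\tr P'-2\tr PP'=\|P-P'\|_{HS}^2.
\]
Since $V(\xi)$ has operator norm at most one, we deduce that
\[
|D(\xi+h)-D(\xi)|\le4\|V(\xi+h)-V(\xi)\|_{HS}^2.
\]
Integration and Plancherel's theorem give
\[
\frac1{|h|}\int_I|D(\xi+h)-D(\xi)|\,d\xi\le4\sum_{\psi\in\Psi}\sum_{j\ge1}b^{-j}\int_{\R^d}\frac{|e^{-2\pi ix\cdot B^jh}-1|^2}{|h|}|\psi(x)|^2dx.
\]
The quotient on the right tends to zero as $h\to0$ and is at most $4\pi\|B^j\||x|$. We have $\sum_jb^{-j}\|B^j\|<\infty$ because $\rho<b$, and $\mu_1(\Psi)<\infty$. By dominated convergence, $\|D(\cdot+h)-D\|_{L_1(I)}=o(|h|)$. Since $D$ is periodic, for each fixed $h$ we get
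\[
\|D(\cdot+h)-D\|_{L_1(I)}\le n\|D(\cdot+h/n)-D\|_{L_1(I)}\to0\qquad(n\to\infty).
\]
Hence $D$ is a constant integer. By \eqref{meanD}, $b-1$ divides $\#\Psi$.

Finally, suppose that $M$ has a unimodular factor. By Lemma~\ref{lem:unit}, for every $n$ we can choose distinct $k_1,\dots,k_n\in\Lambda$. The points $N^Jk_i$ lie in $\Z^d$ for all $J\ge0$. By \eqref{cal} with $C_1=C_2=1$,
\[
D(N^J\xi)\ge\sum_{i=1}^n\sum_{j\ge1-J}G(B^j(\xi+k_i))\to n\qquad(J\to\infty)
\]
for a.e.\ $\xi$. Thus $D$ is not essentially bounded, which is a contradiction.
\end{proof}

\section{Construction of Orthonormal Wavelets with Finite Moments}

In this section we give two constructions. The first uses wavelet sets and works for every integer matrix with $b\ge2$. The second produces a multiresolution analysis when there is no unimodular factor.

For $0<p<1$ and a measurable set $E$, define
\[
[E]_p:=|E|+\int_{\R^d}\int_{\R^d}\frac{|\chi_E(\xi+h)-\chi_E(\xi)|}{|h|^{d+p}}\,d\xi\,dh.
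\]
If $\hat\psi=\chi_E$, then by Plancherel's theorem the double integral is a constant multiple of $\mu_p(\{\psi\})$. It follows that
\begin{equation}\label{shrink}
[N^jE]_p\le b^{-j}\|B^j\|^p[E]_p,\qquad j\ge0,
\end{equation}
and the factor $b^{-j}\|B^j\|^p$ tends to zero when $p<\theta$. The quantity $[\cdot]_p$ is translation invariant. Each of $[E\cup E']_p$, $[E\cap E']_p$ and $[E\setminus E']_p$ is at most $[E]_p+[E']_p$. Also, $[E]_p\le C_p[E]_{p'}$ for $p\le p'<1$. We write
\[
E^*:=E+\Z^d,\qquad E^\#:=\bigcup_{j\in\Z}B^jE.
\]

\begin{lemma}\label{lem:small}
Let $W$ be a bounded set with $\nu(W)\le1$ and $[W]_p<\infty$. Then $[E\cap W]_p\to0$ and $[E^*\cap W]_p\to0$ as $[E]_p\to0$.
\end{lemma}

\begin{proof}
Write $\Delta_hf:=f(\cdot+h)-f$. The function $w(\xi):=\int|\Delta_h\chi_W(\xi)||h|^{-d-p}dh$ is integrable. For $A=E$ or $A=E^*$,
\[
|\Delta_h\chi_{A\cap W}(\xi)|\le\chi_W(\xi+h)|\Delta_h\chi_A(\xi)|+\chi_A(\xi)|\Delta_h\chi_W(\xi)|.
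\]
Since $\nu(W)\le1$, the first term on the right has integral at most $\|\Delta_h\chi_E\|_1$, and $|A\cap W|\le|E|$. Therefore
\[
[A\cap W]_p\le[E]_p+\int_{E^*\cap I}\sum_{k\in\Z^d}w(\xi+k)\,d\xi.
\]
The last integral tends to zero because $|E^*\cap I|\le|E|$.
\end{proof}

The proof of the next result uses exchanges of the kind found in \cite[Section~3]{BS2}. The additional task is to keep $[\cdot]_p$ under control.

\begin{theorem}\label{thm:sets}
Let $M$ be an integer matrix with $b\ge2$, and let $L\in\N$. There is an orthonormal basis $\WS(\Psi)$ with $\#\Psi=L$ such that each $\hat\psi$ is a characteristic function and $\mu_p(\Psi)<\infty$ for all $p<\min(1,\theta)$.
\end{theorem}

\begin{proof}
Split $X$ into the $L$ sets $\{\rho^{(i-1)/L}\le|\ell|<\rho^{i/L}\}$, and let $Y$ be one of them. We shall construct a set $W$ whose integer translates tile $\R^d$, whose dilates $B^jW$ tile $Y^\#$, and which has $[W]_p<\infty$ for all $p<\min(1,\theta)$. The functions $\hat\psi=\chi_W$ for the $L$ choices of $Y$ then generate the required basis.

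Let $\cR$ be the family of bounded sets $E$ whose closure misses $\ker\ell$ and which satisfy $[E]_p<\infty$ for all $p<1$. Each such set meets only finitely many dilates $B^jX$. Call $W\in\cR$ \emph{admissible} if $W\subseteq Y^\#$, its integer translates are disjoint, and its dilates are disjoint. The \emph{hole} of $W$ is $H:=I\setminus W^*$. For fixed $p<\min(1,\theta)$, we use two operations on admissible sets.

\emph{Filling the hole.} For large $J$, the set $B^JY$ contains a cube $I+k$ with $k\in\Z^d$. Put
\[
Z:=W\cap(H+k)^\#,\qquad W':=(H+k)\cup(W\setminus Z).
\]
Then $W'$ is admissible, and its hole is $H'=I\cap Z^*$. The set $N^j(H+k)$ can meet $W$ only if $|j-J|\le C$, where $C$ depends on $W$ alone. By \eqref{shrink} and Lemma~\ref{lem:small}, both $[Z]_p$ and $[H']_p$ tend to zero as $J\to\infty$.

\emph{Covering a cube.} Let $W'$ be admissible with hole $H'$, and let $Q\subseteq Y$ be a closed cube of diameter less than one. For $j\ge0$, put
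\[
E:=N^j\big(Q\setminus(W')^\#\big),\qquad Z':=W'\cap E^*,\qquad W'':=E\cup(W'\setminus Z').
\]
Only finitely many dilates of $W'$ meet $Q$, so $E\in\cR$. By \eqref{tame}, the translates of $E$ are disjoint. Hence $W''$ is admissible, and its hole is $H'\setminus(I\cap E^*)$. By \eqref{shrink} and Lemma~\ref{lem:small}, the quantities $[E]_p$, $[Z']_p$ and $[I\cap E^*]_p$ tend to zero as $j\to\infty$. Moreover, $Q\subseteq(W'')^\#\cup(Z')^\#$.

Choose $p_n$ strictly increasing to $\min(1,\theta)$. Choose cubes $Q_n$ as above that cover almost every point of $Y$ infinitely often. Let $\sigma$ be a finite measure on $Y$ equivalent to Lebesgue measure. Start with $W_1=\emptyset$. Obtain $W_{n+1}$ from $W_n$ by first filling its hole $H_n$ and then covering $Q_n$. By the estimates above, the parameters in round $n$ can be chosen so that
\[
[Z_n]_{p_n}+[Z_n']_{p_n}+[E_n]_{p_n}+[H_{n+1}]_{p_n}\le2^{-n},\qquad
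\sigma\big(Y\cap(Z_n\cup Z_n')^\#\big)\le2^{-n}.
\]
For the second inequality, note that each removed set has arbitrarily small measure and lies in a previously fixed finite union of dilates of $Y$.

Round $n$ adds a translate of $H_n$ and the set $E_n$, and it removes $Z_n$ and $Z_n'$. Thus $\chi_{W_n}$ converges a.e.\ and in $L_1$ to some $\chi_W$. By Fatou's lemma, $[W]_p<\infty$ for every $p<\min(1,\theta)$. The translates of $W$ are essentially disjoint, and so are its dilates. Since $|W|=\lim_n(1-|H_n|)=1$, the translates tile $\R^d$.

By the Borel--Cantelli lemma, the orbit $\{B^j\xi\}_{j\in\Z}$ of almost every $\xi\in Y$ meets only finitely many removed sets. In some later round we have $\xi\in Q_n$. Then a point of this orbit belongs to $W_{n+1}$, and it is never removed. Hence the dilates of $W$ cover $Y^\#$.
\end{proof}

To go beyond the first moment, we normalize the fibers of a positive function that is homogeneous under $B$. This device is familiar from polyharmonic and elliptic splines \cite{Ma,MRU}. Here the homogeneous function is singular along a whole subspace, which may be dense modulo $\Z^d$. The main point is to estimate the smoothness that survives.

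\begin{theorem}\label{thm:mra}
Let $M$ be a nonexpansive integer matrix with no unimodular factor. There is a multiresolution analysis with one scaling function whose $b-1$ orthonormal wavelets have finite moments of all orders $p<\theta$.
\end{theorem}

\begin{proof}
Fix $a>b\|N\|^d$, and note that $\|N\|\ge1$. Define
\[
f_j(\xi):=a^j\exp\big(-\sqrt{1+|B^j\xi|^2}\,\big),\qquad F:=\sum_{j\in\Z}f_j,\qquad F_J:=\sum_{j\le J}f_j.
\]
Then $F>0$, $F(B\xi)=F(\xi)/a$, and
\begin{equation}\label{logder}
|\partial^\alpha f_j|\le C\|B^j\|^{|\alpha|}f_j,\qquad j\in\Z,\ |\alpha|\le d.
\end{equation}
For $j\ge1$, the lattice $N^j\Z^d$ is a union of $b^j$ cosets of $\Z^d$. Hence
\begin{equation}\label{negative}
\sum_{j\ge1}\sup_{\xi}\|\cF(\partial^\alpha f_{-j})(\xi)\|\le C\sum_{j\ge1}a^{-j}\|N\|^{jd}b^j<\infty,\qquad|\alpha|\le d,
\end{equation}
where fibers are measured in the norm of $l_2(\Z^d)$. For $J\ge1$, the fiber $\bz_J:=\cF f_J$ satisfies
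\begin{equation}\label{positive}
\int_I\min(1,\|\bz_J\|^2)\le\int_{\R^d}\min(1,f_J^2)\le b^{-J}\int_{\R^d}\min(1,a^{2J}e^{-2|\eta|})\,d\eta\le CJ^db^{-J}.
\end{equation}
Consequently, $\sum_J\min(1,\|\bz_J\|)$ is integrable on $I$. So $\bx(\xi):=\cF F(\xi)$ belongs to $l_2(\Z^d)$ for a.e.\ $\xi$, and $\cF F_J(\xi)\to\bx(\xi)$.

\emph{The multiresolution analysis.} Let
\[
V_j:=\{f\in\Lp\;:\;\hat f/F\text{ is $B^j\Z^d$-periodic}\},\qquad j\in\Z.
\]
These closed spaces increase with $j$. By the homogeneity of $F$, we have $f\in V_j$ if and only if $f(M\cdot)\in V_{j+1}$. The shifts of the function $\phi$ with $\hat\phi:=F/\|\bx\|$ form an orthonormal basis of $V_0$. Let $P_j$ be the projection onto $V_j$. By \eqref{coarse}, applied to $\{\phi\}$, we have $P_{-j}f\to0$ as $j\to\infty$ for $f\in\cD$. Thus $\bigcap_jV_j=\{0\}$. Next, Lemma~\ref{lem:unit} and dominated convergence give
\[
|\hat\phi(N^j\xi)|^2=\frac{F(\xi)^2}{\sum_{k\in B^j\Z^d}F(\xi+k)^2}\to1\qquad(j\to\infty),\quad a.e.\ \xi.
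\]
If $\hat f$ is bounded and its support has diameter less than one, then the equality case of Lemma~\ref{lem:scale} shows that $\|P_jf\|_2\to\|f\|_2$. Hence $\bigcup_jV_j$ is dense in $\Lp$.

\emph{The wavelets.} Let $\gamma$ run over the $b$ cosets in $\Z^d/B\Z^d$. For a real vector $\bx\in l_2(\Z^d)$, let $\bx^\gamma$ be its restriction to the coset $\gamma$. We only consider vectors with all $\bx^\gamma\ne0$. Let $\omega$ run over representatives of $M^{-1}\Z^d/\Z^d$, including $0$. Define vectors in $\C^b$ by
\[
\mathbf c:=\big(\|\bx^\gamma\|/\|\bx\|\big)_\gamma,\qquad\mathbf e_\omega:=b^{-1/2}\big(e^{2\pi i\omega\cdot(\xi+\gamma)}\big)_\gamma.
\]
The $\mathbf e_\omega$ form an orthonormal basis, and $\mathbf c$ is a unit vector with $\la\mathbf e_0,\mathbf c\ra\ge0$. The reflection along $\mathbf c+\mathbf e_0$ sends $\mathbf e_0$ to $-\mathbf c$. It therefore sends the other $\mathbf e_\omega$ to an orthonormal basis $\mathbf w_\omega$ of $\mathbf c^\perp$. For $\omega\ne0$, set
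\begin{equation}\label{Theta}
\mathbf w_\omega=\mathbf e_\omega-\frac{\la\mathbf e_\omega,\mathbf c\ra}{1+\la\mathbf e_0,\mathbf c\ra}(\mathbf c+\mathbf e_0),\qquad
\Theta_\omega(\xi,\bx):=\sum_\gamma(\mathbf w_\omega)_\gamma\frac{\bx^\gamma}{\|\bx^\gamma\|}.
\end{equation}
An integer shift of $\xi$ shifts the entries of $\bx(\xi)$ and permutes the coordinates of $\mathbf c$ and of all $\mathbf e_\omega$ in the same way. Hence there are functions $\psi^\omega$ with
\[
\cF\widehat{\psi^\omega}(\xi)=\Theta_\omega(\xi,\bx(\xi)),\qquad a.e.\ \xi\in\R^d.
\]
A function lies in $V_0$ exactly when the fibers of its Fourier transform are multiples of $\bx(\xi)$. It lies in $V_1$ exactly when these fibers are combinations of the $\bx^\gamma(\xi)$. So the shifts of the $b-1$ functions $\psi^\omega$ form an orthonormal basis of $V_1\ominus V_0$, and these functions generate an orthonormal wavelet basis of $\Lp$.

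\emph{The moments.} Fix $\omega\ne0$ and $p<\theta$, and choose $\rho_1>\rho$ with $\rho_1^p<b$. For $J\ge0$, let $h_J$ be the function on $\R^d$ whose fibers are $\Theta_\omega(\xi,\cF F_J(\xi))$. Then $h_J\to\widehat{\psi^\omega}$ a.e. For $\bh\in l_2(\Z^d)$, put
\[
|\bh|_\bx:=\max_\gamma\|\bh^\gamma\|/\|\bx^\gamma\|.
\]
By homogeneity, the $n$-th derivatives of $\bx^\gamma/\|\bx^\gamma\|$ and of $\|\bx^\gamma\|/\|\bx\|$ in the directions $\bh_1,\dots,\bh_n$ are bounded by $C_n\prod_i|\bh_i|_\bx$. The denominator $1+\la\mathbf e_0,\mathbf c\ra$ in \eqref{Theta} is at least one. Therefore
\begin{equation}\label{DTheta}
\big\|\partial_\xi^\beta D_\bx^n\Theta_\omega(\xi,\bx)[\bh_1,\dots,\bh_n]\big\|\le C_{n,\beta}\prod_{i=1}^n|\bh_i|_\bx.
\end{equation}

For $J\ge1$ and $0\le t\le1$, let $\bx_t(\xi):=\cF F_{J-1}(\xi)+t\bz_J(\xi)$. All terms are positive and $F_{J-1}\ge f_0$. Hence $\|\bx_t^\gamma(\xi)\|\ge c$, uniformly in $\gamma$, $\xi$, $t$ and $J$. By positivity, \eqref{logder} and \eqref{negative}, we have for $|\alpha|\le d$
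\[
|\partial^\alpha\bx_t|_{\bx_t}\le C\rho_1^{J|\alpha|},\qquad|\partial^\alpha\bz_J|_{\bx_t}\le C\rho_1^{J|\alpha|}\|\bz_J\|.
\]
The chain rule and \eqref{DTheta} now give
\[
\big\|\partial_\xi^\alpha[\Theta_\omega(\xi,\bx_t(\xi))]\big\|\le C\rho_1^{J|\alpha|},\qquad
\big\|\partial_t\partial_\xi^\alpha[\Theta_\omega(\xi,\bx_t(\xi))]\big\|\le C\rho_1^{J|\alpha|}\|\bz_J(\xi)\|.
\]
In the second estimate, each term of the expansion has exactly one argument that is $\bz_J$ or a derivative of it. Using the first estimate at $t=0,1$ and integrating the second over $t$, we obtain
\[
\|\cF\partial^\alpha(h_J-h_{J-1})(\xi)\|\le C\rho_1^{J|\alpha|}\min(1,\|\bz_J(\xi)\|).
\]
By \eqref{positive}, it follows that
\[
\|h_J-h_{J-1}\|_{H^s}^2\le CJ^db^{-J}\rho_1^{2sJ}
\]
for $s=0$ and $s=d$, and hence for all $s\in[0,d]$ by interpolation. The first estimate also shows that $h_0\in H^d$. Take $s=p/2$, which is less than $d$ because $\theta\le d$. Since $\rho_1^p<b$, the sequence $h_J$ converges in $H^{p/2}$. Thus $\widehat{\psi^\omega}\in H^{p/2}$, as required.
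\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Items (i) and (iii) are Theorems~\ref{thm:sets} and~\ref{thm:mra}. Item (iv) follows from Lemma~\ref{lem:cal} and Proposition~\ref{prop:theta}. For item (ii), suppose that $\mu_p(\Psi)<\infty$ with $p>\min(1,\theta)$. If $\theta\le1$, then $\theta\le m$ and $p>\theta$, which contradicts item (iv). Hence $\theta>1$, that is, $\rho<b$. Then $p>1$, so $\mu_1(\Psi)<\infty$, and Theorem~\ref{thm:dim} gives the remaining two assertions.
\end{proof}

\end{document}
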